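\documentclass[runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\SW}{\mathrm{SW}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Tight Efficiency Bounds for Draft and Right-to-Choose Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
In each round of a draft auction, the highest bidder takes any set of unsold items and pays her bid for each of them. Devanur, Morgenstern and Syrgkanis proposed this format as a remedy for the linear inefficiency of sequential item auctions, and proved that its price of anarchy is polylogarithmic for subadditive bidders. They left open whether it is constant. They also conjectured that their guarantees extend to right-to-choose auctions, where the winner takes a single item. We answer both questions negatively, with tight bounds. With $m$ items, the price of anarchy of draft auctions is $(1+o(1))\ln m/\ln\ln m$, and that of right-to-choose auctions is $\Theta(m)$. If the winner may take up to $s$ items, it is $\Theta(m/s+\log m/\log\log m)$. The upper bounds hold for subadditive valuations at every Bayes-Nash or correlated equilibrium. The lower bounds hold for gross substitutes valuations, at pure subgame perfect equilibria in which nobody overbids. Up to a constant factor, they hold even if every bidder is additive or unit-demand, or if there are only five bidders.
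\end{abstract}

\section{Introduction}

Suppose that a developer has a building full of apartments to sell. One option is to auction them one by one from a catalogue. Another, which is used in practice \cite{AG92}, is to auction the right to choose: the winner of each round picks an apartment from those that remain. This is a \emph{right-to-choose auction}. If the winner may pick any number of the remaining items, paying her bid for each, we obtain a \emph{draft auction} \cite{DMS13}. In both formats the order of sale is set by the bidders.

There is a good reason to give them this freedom. When the order is fixed in advance, Paes Leme et al.~\cite{PST12} showed that equilibria can be very inefficient for submodular bidders. Feldman et al.~\cite{FLS13} showed that a factor linear in the number $m$ of items can be lost even if each bidder is additive or unit-demand. In their example, two strong bidders let weak bidders win almost everything, because any interference would attract a competitor to the last items in the catalogue. The example falls apart in a draft auction, where a strong bidder can take everything she wants in one round, before anyone responds.

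Devanur et al.~\cite{DMS13} proved that the price of anarchy of draft auctions is $O(\log^2 m)$ for subadditive valuations and $O(\log m)$ for fractionally subadditive (XOS) valuations. Their lower bound, the best that we know of, is $1.22$. They raised the possibility that the truth is a constant, as it is for simultaneous item auctions \cite{FFGL13}. They also conjectured that their use of bundles is only a technical limitation, and that their bounds extend to right-to-choose auctions.

This leads to our question: \emph{how much welfare is guaranteed once the bidders control the order of sale?} We determine the answer for both formats and for those in between.
\begin{itemize}
\item \emph{Draft auctions.} The price of anarchy is $(1+o(1))\ln m/\ln\ln m$. It is therefore unbounded, but smaller than the known upper bounds. The same expression, including its leading constant, is correct for gross substitutes, submodular, XOS and subadditive valuations.
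\item \emph{Right-to-choose auctions.} The price of anarchy is $\Theta(m)$, which refutes the conjecture. In the worst case, letting the bidders choose the order is asymptotically no better than fixing it.
\item \emph{Bounded bundles.} If the winner of a round may take at most $s$ items, the price of anarchy is $\Theta(m/s+\log m/\log\log m)$.
\end{itemize}

Our lower bounds rest on the key idea of \cite{FLS13}: the holdings of weak bidders can record whether the strong bidders have stayed out, and this record can decide whether the strong bidders face competition at the end. To use the idea here we must create an ``end'' in an auction that has no catalogue, and we must limit what a deviator can take in one round. We do both through prices. The resulting equilibria involve no empty threats: after every history, whoever places a positive bid is willing to win with it.

\subsection{Related Work}

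The efficiency of sequential item auctions was studied in \cite{PST12,ST12,ST13,FLS13}. Hassidim and Mansour \cite{HM15} showed that unrestricted subgame perfect equilibria of those auctions can be linearly inefficient even for two additive bidders. This is one reason why we prove our lower bounds for a restricted class of equilibria. Sustaining cooperation over a finite horizon with a final reward is a classical device, due to Beno\^{\i}t and Krishna \cite{BK85}. Work on right-to-choose auctions in economics has concentrated on prices and revenue \cite{AG92,GPW04}.

The closest work to ours is \cite{DMS13}. Our upper bound uses its deviation, in which a bidder raises her losing bids unnoticed and then buys a bundle all at once. We combine it with the type-sampling argument of Syrgkanis and Tardos \cite{ST12,ST13}. The improvement comes from grouping items by price, in ranges of growing ratio.

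Devanur et al.~\cite{DMSW15} studied the single-bid auction, a one-shot relative of the draft auction. They proved an upper bound of $O(\log m)$ for subadditive bidders and a lower bound of $\Omega(\log m/\log\log m)$. Braverman et al.~\cite{BMW16} extended the lower bound to every mechanism that offers each bidder a single per-item price. We borrow from these works the use of blocks of items with geometrically growing sizes and falling values. Their arguments do not cover draft auctions, where a bidder can return for each block at a different price. Our task is to make such a return unprofitable.

\section{Model and Preliminaries}

There are $n$ bidders and $m$ items. Bidder $i$ has a monotone valuation $v_i$ with $v_i(\emptyset)=0$, and her utility is her value minus her total payment. A valuation is \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$. Sums of unit-demand or capacitated valuations over disjoint sets of items satisfy gross substitutes, and gross substitutes $\subset$ submodular $\subset$ XOS $\subset$ subadditive \cite{LLN01}.

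\paragraph{Draft auctions.}
Fix $1\le s\le m$. The \emph{$s$-draft auction} continues until all items are sold. In each round, every bidder submits a real bid $b\ge0$ together with a nonempty set $T$ of at most $s$ unsold items. The highest bidder receives her set and pays $b|T|$. Ties are broken by a fixed priority order. As in \cite{DMS13}, the winner, her bid and her set are announced, and the losing bids are not. The case $s=m$ is the draft auction, and $s=1$ is the right-to-choose auction. A bidder can always secure nonnegative utility by bidding $0$.

\paragraph{Natural equilibria.}
A \emph{state} $x=(x_1,\dots,x_n)$ lists the items won so far by each bidder. Under complete information, a strategy profile is \emph{subgame perfect} if it is a Nash equilibrium after every history of announcements. We call a pure subgame perfect equilibrium \emph{natural} if, after every history, it has the following properties.
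\begin{itemize}
\item \emph{Markov:} bids depend only on the state.
\item \emph{No overbidding:} a bid $(b,T)$ of bidder $i$ has $b|T|\le v_i(x_i\cup T)-v_i(x_i)$.
\item \emph{Cautious:} a bidder who places a positive bid would get at least her equilibrium utility if that bid were declared the winner.
\end{itemize}
The last condition follows Bergemann and V\"alim\"aki \cite{BV96}. These conditions take the place of the iterated elimination of weakly dominated strategies used in \cite{PST12,FLS13}. We do not claim that our equilibria survive that procedure, which with real bids already removes a losing bid equal to one's value in the last round.

\paragraph{Price of anarchy.}
Let $\SW$ be the total value of the equilibrium allocation and $\OPT$ the largest total value of any allocation. The price of anarchy is the supremum of $\E[\OPT]/\E[\SW]$ over equilibria of instances with at most $m$ items. Our lower bounds use natural equilibria. Our upper bounds cover correlated equilibria under complete information, and mixed Bayes-Nash equilibria when valuations are drawn independently. Both classes contain the natural equilibria.

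\section{A Simple Example}

We first illustrate how prices can restrain a bidder who is free to take anything. Two additive bidders, $a$ and $b$, value each of $10$ items at $1/10$ and each of $100$ further items at $1/100$. Two weak bidders value every item at a tenth of this. Suppose that $a$ and $b$ stay out, and that the weak bidders compete for the first block at price $1/100$ and then for the second at price $1/1000$.

If nobody reacted, $a$ could step in twice and earn $0.9$ from each block. She cannot earn both amounts in one round, because the price during the first block equals her value for the second. So if $b$ responds to her first purchase by bidding his full value from then on, she earns at most $0.9$. With $L$ blocks of this kind the lost welfare is $0.9L$, while the gain from stepping in is still $0.9$.

A prize of value $1$, forfeited by stepping in, would therefore keep $a$ out. The prize cannot be a single item as it is in \cite{FLS13}, since $a$ would just add that item to her bundle. But we can split it into $1000$ items of value $1/1000$. These are not worth buying until both blocks are gone and the price has fallen. It remains to make the forfeit credible after every history, which we do next.

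\section{Lower Bound for Gross Substitutes Valuations}\label{sec:lower}

\begin{theorem}\label{thm:lower}
For every $s$, the price of anarchy of the $s$-draft auction with gross substitutes valuations is at least $(1-o(1))\ln m/\ln\ln m$, even when only natural equilibria are considered.
\end{theorem}

\textbf{Informal Description.}
Most of the value lies in a \emph{ladder} of blocks like those above. Several \emph{large bidders} value the ladder highly, and there are enough of them that competition would leave them no profit. Each also has a prize, made of many cheap items that the other large bidders do not want. A \emph{spoiler} can drive up the price of the prizes, unless her demand is first met by a set $Y$ of substitute items. Whether this happens depends on a weak bidder, the \emph{collector}. If the collector owns the whole ladder, the spoiler wins $Y$ and the prizes are nearly free. If the collector misses even one ladder item, he wins $Y$ himself and the prizes become expensive.

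Once a large bidder takes a ladder item, then, all the prizes are lost. The large bidders have nothing left to protect, so they compete for the rest of the ladder. The collector replaces the chain of unit-demand bidders in \cite{FLS13}. A displaced unit-demand bidder would contest only one item of $Y$, whereas the collector contests all of them. A final \emph{floor bidder} keeps prices from falling too early.

\medskip
\textbf{The Lower Bound.}
We describe a family of instances that will serve for all our lower bounds. Fix integers $K,r\ge2$ and $L,N,q_1,\dots,q_L\ge1$. Put $z=K^{-L-1}$ and $\zeta=z/(2K)$, and assume that
\begin{equation}\label{eq:prize}
\min\{s,q_k\}\,K^{-k}\le Nz\qquad\text{for } k=1,\dots,L .
\end{equation}
This says that a prize is worth at least what can be taken from one block in one round.

The ladder $I$ consists of blocks $I_1,\dots,I_L$ with $|I_k|=(r-1)q_k$. Let $M=|I|$. The other items form $N$ \emph{columns}, where column $j$ is $\{Y_j,Z_{1j},\dots,Z_{rj}\}$. Write $Y=\{Y_j\}_j$, $Z_i=\{Z_{ij}\}_j$ and $Z=\bigcup_iZ_i$. Fix any
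\begin{equation}\label{eq:eps}
0\le\eps\le \frac{z}{2M+2N+r}.
\end{equation}
In particular $2\eps N\le z$ and $0<\zeta<z-\eps$. The theorem needs only $\eps=0$; positive $\eps$ is used in Section~\ref{sec:ext}.

The bidders, in order of priority, are the large bidders $a_1,\dots,a_r$, the collector $c$, one or more spoilers, and the floor bidder $f$. Each column $j$ is assigned to one spoiler $p(j)$, in an arbitrary way. The valuations are
\begin{align*}
v_{a_i}(S)&=\textstyle\sum_k K^{-k}\min\{|S\cap I_k|,q_k\}+(z+\eps)\,|S\cap Z_i|,\\
v_p(S)&=z\cdot|\{j: p(j)=p \text{ and } S\text{ meets column }j\}|,\\
v_f(S)&=\textstyle\sum_k K^{-k-1}|S\cap I_k|+(z-\eps)\,|S\cap Y|+\zeta\,|S\cap Z|,\\
v_c(S)&=v_f(S\setminus Z)+2\eps\,\bigl(MN-|I\setminus S|\cdot|Y\setminus S|\bigr).
\end{align*}
For $\eps=0$ they all satisfy gross substitutes. For $\eps>0$ the collector is submodular, since the last bracket counts the pairs in $I\times Y$ that have a member in $S$. Given $S$, his marginal values are
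\begin{equation}\label{eq:marg}
K^{-k-1}+2\eps|Y\setminus S|\ \text{ for } e\in I_k,
\qquad
z-\eps+2\eps|I\setminus S|\ \text{ for } Y_j .
\end{equation}

\begin{proposition}\label{prop:main}
Let $Q=\sum_kq_kK^{-k}$. The $s$-draft auction on this instance has a natural equilibrium with
\[
\frac{\SW}{\OPT}\le\frac1K+\frac{r+2}{r-1}\cdot\frac{Nz}{Q}.
\]
\end{proposition}

\paragraph{The strategies.}
For a state $x$, let $g=|I\setminus x_c|$ be the number of ladder items that $c$ does not own. Call $x$ \emph{calm} if $g=0$, or if every sold item is a ladder item owned by $c$. Otherwise call it \emph{competitive}. Three facts follow from the definition.
\begin{itemize}
\item[(F1)] In a calm state with $g>0$, some ladder item is unsold and no column item is sold. If the ladder is sold out, the state is calm exactly when $g=0$.
\item[(F2)] A purchase by a bidder other than $c$ leads to a calm state exactly when $g=0$.
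\item[(F3)] A purchase by $c$ in a competitive state leads to a calm state only if it makes $g=0$.
\end{itemize}
Column $j$ is \emph{open} if $p(j)$ owns none of its items, and \emph{closed} otherwise. An unsold item $Z_{ij}$ is \emph{safe} if column $j$ is closed, or if $x$ is calm and $Y_j$ is unsold. Otherwise it is \emph{exposed}. The following table gives each unsold item $e$ a buyer, a rival and a price $\pi_x(e)$.

\begin{center}
\renewcommand{\arraystretch}{1.15}
\setlength{\tabcolsep}{5pt}
\begin{tabular}{c|l|l||c|c|c}
row & item & condition & buyer & rival & $\pi_x(e)$\\ \hline
1 & $e\in I_k$ & calm & $c$ & $f$ & $K^{-k-1}$\\
2 & $e\in I_k$ & competitive & $a$ & $a'$ & $K^{-k}$\\
3 & $Y_j$ & open, calm & $p(j)$ & $f$ & $z-\eps$\\
4 & $Y_j$ & open, competitive & $c$ & $p(j)$ & $z$\\
5 & $Y_j$ & closed & $c$ & $f$ & $z-\eps$\\
6 & $Z_{ij}$ & safe & $a_i$ & $f$ & $\zeta$\\
7 & $Z_{ij}$ & exposed & $a_i$ & $p(j)$ & $z$
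\end{tabular}
\end{center}

In row 2, $a$ and $a'$ are the first two large bidders who own fewer than $q_k$ items of $I_k$. They exist: fewer than $(r-1)q_k$ items of $I_k$ are sold, so at most $r-2$ large bidders own $q_k$ or more.

Let $e^*$ be an unsold item of highest price, and let $\pi^*=\pi_x(e^*)>0$. Ties go to ladder items, and then follow a fixed order. Ladder prices are at least $z$ and column prices are at most $z$, so $e^*$ is a ladder item whenever one remains. In state $x$, the buyer and the rival of $e^*$ both submit $(\pi^*,\{e^*\})$, and everyone else submits $(0,\{e^*\})$. In every row the buyer has priority over the rival, so the buyer wins.

\paragraph{The continuation utilities.}
Put $\gamma_j(x)=2\eps g-\eps$ if $x$ is competitive and column $j$ is open, and $\gamma_j(x)=2\eps g$ otherwise. Define
\begin{align*}
U_{a_i}(x)&=\sum_{j:\,Z_{ij}\text{ unsold}}\bigl(z+\eps-\pi_x(Z_{ij})\bigr),
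\qquad
U_c(x)=\sum_{j:\,Y_j\text{ unsold}}\gamma_j(x),\\
U_p(x)&=\eps\cdot|\{j: p(j)=p,\ x\text{ is calm},\ j\text{ is open},\ Y_j\text{ is unsold}\}|,
\end{align*}
and $U_f(x)=0$. Each is a sum with at most one \emph{term} per column. All terms are nonnegative, because $g\ge1$ in competitive states. By (F1), $U_c(x)=2\eps gN$ in calm states. The \emph{gain} from a purchase is the added value minus the payment.

\begin{lemma}\label{lem:follow}
Suppose that $e^*$ is sold at price $\pi^*$, leading from $x$ to $x'$.
\begin{itemize}
\item[(a)] If it goes to its buyer, the buyer's gain is nonnegative and equals the decrease in the buyer's $U$. For everyone else $U$ is unchanged.
\item[(b)] If it goes to its rival, the rival's gain is zero and the rival's $U$ is unchanged. The buyer's $U$ does not increase.
\end{itemize}
\end{lemma}

\begin{proof}
In row 1 the collector owns no item of $Y$, so by \eqref{eq:marg} he gains $2\eps N$. The state stays calm and $g$ falls by one, which gives (a). If $f$ buys instead, she pays her value. The state becomes competitive with the same $g$, and $U_c$ falls by $\eps N$, which gives (b).

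In row 2 either bidder pays exactly her marginal value. The state stays competitive with the same $g$, so no $U$ changes.

In rows 3--7 the ladder is sold out. Neither $g$ nor calmness can change, so only terms for the column $j$ of $e^*$ are affected. Whoever wins, the buyer's term for that column disappears. If the buyer wins, the gain equals this term: it is $\eps$ in row 3, $\gamma_j(x)$ in rows 4 and 5 by \eqref{eq:marg}, and $z+\eps-\pi^*$ in rows 6 and 7. The other bidders' terms are then unchanged. Indeed, the unsold items $Z_{ij}$ remain safe in rows 3 and 5 and remain exposed in row 4; the collector's term is zero in row 3; the spoiler has no term in rows 4 and 5; and in rows 6 and 7 the status of the column does not change. This proves (a).

For (b), the rival $f$ pays her value in rows 3, 5 and 6. In rows 4 and 7 the column is open, so the rival $p(j)$ pays her marginal value $z$. She has no term for this column before or after. \qed
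\end{proof}

\begin{lemma}\label{lem:grab}
Suppose that bidder $i$ buys a nonempty set $T$ of at most $s$ unsold items at price $\pi^*$ each, leading from $x$ to $x'$. Then the gain plus $U_i(x')$ is at most $U_i(x)$.
\end{lemma}

\begin{proof}
We use throughout that $\pi^*\ge\pi_x(e)$ for every unsold item $e$.

\emph{The floor bidder.} Every price in the table is at least her value for the item, so her gain is at most zero.

\emph{A spoiler.} By (F2) her purchase cannot turn a competitive state into a calm one, so none of her terms increases. She obtains value only by closing an open column $j$ of her own. This adds value $z$, costs at least $\pi^*$, and removes her term for $j$. If $x$ is calm and $Y_j$ is unsold, that term was $\eps$, and $\pi^*\ge\pi_x(Y_j)=z-\eps$. Otherwise every unsold item of the column has price $z$, so $\pi^*\ge z$. In both cases $z-\pi^*$ is at most the term she gives up.

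\emph{The collector.} Let $t=|T\cap I|$, and add the ladder items of $T$ first. By \eqref{eq:marg}, each item of $T\cap I_k$ adds at most $K^{-k-1}+2\eps N$, and then each item of $T\cap Y$ adds $z-\eps+2\eps(g-t)$. Items of $Z$ add nothing.

If $x$ is calm, each ladder item of $T$ yields a gain of at most $2\eps N$. Each $Y_j$ contributes at most $2\eps(g-t)$, whether he buys it or it remains unsold. The total is at most $2\eps Nt+2\eps N(g-t)=U_c(x)$.

If $x$ is competitive, ladder items yield no gain, since $K^{-k-1}+2\eps N\le K^{-k-1}+z\le K^{-k}$. An item $Y_j\in T$ yields at most $z-\eps+2\eps g-\pi_x(Y_j)=\gamma_j(x)$. For each $Y_j$ left unsold we have $\gamma_j(x')\le\gamma_j(x)$: either $x'$ is competitive and $g$ has not increased, or $x'$ is calm and $\gamma_j(x')=0$ by (F3).

\emph{A large bidder $a_i$.} First suppose that $x$ is competitive or $g=0$. Any unsold ladder item then has a price at least her value for it. By (F2), $x'$ is calm exactly when $x$ is. Her purchase closes no column, so no exposed item becomes safe. Hence each unsold $Z_{ij}$ contributes at most its term in $U_{a_i}(x)$, whether she buys it or not.

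The remaining case, in which $x$ is calm and $g>0$, is the heart of the construction. By (F1) all of $Z_i$ is unsold and safe, so
\[
U_{a_i}(x)=N(z+\eps-\zeta)=Nz\Bigl(1-\frac1{2K}\Bigr)+N\eps .
\]
Let $I_k$ be the first block with an unsold item, so that $\pi^*=K^{-k-1}\ge z$. Items in later blocks are worth at most $\pi^*$ to her. By \eqref{eq:prize}, her gain from $I_k$ is at most
\[
\min\{s,q_k\}\,(K^{-k}-K^{-k-1})\le Nz\Bigl(1-\frac1K\Bigr).
\]
By (F2), $x'$ is competitive, and all its columns are open. So each $Z_{ij}$ is either bought now at a price of at least $z$, or left exposed. Either way it contributes at most $\eps$. The total is at most $Nz(1-1/K)+N\eps<U_{a_i}(x)$. \qed
\end{proof}

\begin{proof}[of Proposition~\ref{prop:main}]
By Lemma~\ref{lem:follow}(a) and induction on the number of unsold items, $U_i(x)$ is the further utility of bidder $i$ when everyone follows the strategies from $x$. There are at most $m$ rounds, so it suffices to rule out deviations in a single round.

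Whatever $i$ submits, some other bidder bids $\pi^*$, so there are three possible outcomes. If $i$ wins, she pays at least $\pi^*$ per item, and Lemma~\ref{lem:grab} applies. If $i$ loses and is not the buyer, the outcome is the prescribed one. If $i$ loses and is the buyer, the rival wins $e^*$, and Lemma~\ref{lem:follow}(b) applies. In no case does she get more than $U_i(x)$, so the profile is subgame perfect.

The strategies are Markov by definition. Only the buyer and the rival place positive bids. By Lemma~\ref{lem:follow}, each of them would have a nonnegative gain from winning and would obtain exactly her equilibrium utility. So the equilibrium is natural.

The initial state is calm. On the equilibrium path, $c$ wins the ladder, then the spoilers win $Y$, and then each $a_i$ wins $Z_i$. By \eqref{eq:eps},
\[
\SW=\frac{(r-1)Q}{K}+(r+1)Nz+\eps N(2M+r)\le\frac{(r-1)Q}{K}+(r+2)Nz .
\]
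Giving $q_k$ items of each block $I_k$ to each of $r-1$ large bidders shows that $\OPT\ge(r-1)Q$. The bound follows. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lower}]
For large $m$, take $\eps=0$ and
\[
r=K=\lceil\ln m\rceil,\qquad L=\lfloor\log_K(m/2)\rfloor-2,\qquad q_k=K^k,\qquad N=K^{L+1}.
\]
Then $Nz=1$ and $Q=L$, and \eqref{eq:prize} holds for every $s$. The number of items is $M+(r+1)N\le 2rK^{L+1}\le m$. We have $L=(1-o(1))\ln m/\ln\ln m$, and hence $L=o(K)$. Proposition~\ref{prop:main} gives
\[
\frac{\SW}{\OPT}\le\frac1K+\frac{r+2}{(r-1)L}=\frac{1+o(1)}{L},
\]
as required. \qed
\end{proof}

\section{Extensions of the Lower Bound}\label{sec:ext}

Other choices of the parameters show that the inefficiency persists in more restricted settings.

\paragraph{Additive and unit-demand valuations.}
Keep the parameters from the proof of Theorem~\ref{thm:lower}, except that $r=2$. Then $|I_k|=q_k$, so the large bidders are additive, as are $c$ and $f$. If each column has its own spoiler, the spoilers are unit-demand. Proposition~\ref{prop:main} gives a lower bound of $(1/4-o(1))\ln m/\ln\ln m$ for the very class of valuations studied in \cite{FLS13}.

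\paragraph{Five bidders.}
With $r=2$ and one spoiler for all columns, the same bound holds for five bidders. Four of them are additive and the fifth satisfies gross substitutes.

\paragraph{Strict preferences over $Y$.}
When $\eps=0$, the collector and the spoilers have the same value for $Y$, and one might suspect that the punishment depends on this tie. It does not. For $\eps>0$, the collector values $Y_j$ at $z-\eps$ if he owns the whole ladder, and at $z+\eps$ or more if he does not. Its spoiler values it at $z$. So once the ladder is sold, the item $Y_j$ of an open column goes to the bidder whose marginal value is strictly highest. All our lower bounds hold for these submodular instances too.

\paragraph{Ties and information.}
We may name the bidders to match any given priority order. If infinitesimal increments are allowed, as in \cite{PST12}, the buyer can bid just above $\pi^*$, and then any tie-breaking rule will do. Since the strategies depend only on the state, they also remain an equilibrium if losing bids are published.

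\section{The Impact of Bundle Size}

The ladder was needed because a deviator could take a whole block at once. If she can take only a few items, a small prize deters her from a single long block, and the loss is far greater.

\begin{theorem}\label{thm:rtc}
If $m\ge 8s$, the price of anarchy of the $s$-draft auction at natural equilibria is at least $\frac15\lfloor m/(4s)\rfloor$. This holds for additive and unit-demand bidders, and also for five bidders with gross substitutes valuations. In particular, right-to-choose auctions have price of anarchy $\Omega(m)$.
\end{theorem}

\begin{proof}
Take $L=1$, $r=2$, $\eps=0$, $K=\lfloor m/(4s)\rfloor$ and $q_1=N=sK$. There are $4sK\le m$ items. We have $Nz=s/K$ and $Q=s$, so \eqref{eq:prize} holds with equality. Proposition~\ref{prop:main} gives $\SW/\OPT\le 1/K+4/K$. Use either $N$ spoilers or one. \qed
\end{proof}

\subsection{A Matching Upper Bound}

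We now show that the two effects we have found account for all of the inefficiency.

\begin{theorem}\label{thm:upper}
For subadditive valuations and every integer $K\ge2$, the price of anarchy of the $s$-draft auction at Bayes-Nash and correlated equilibria is at most
\[
\frac{K}{K-1}\Bigl(\lceil\log_Km\rceil+1+K+\frac{4m}{s}\Bigr).
\]
\end{theorem}

Put $\ell=\lceil\log_Km\rceil+1$, and let $h_k=\lceil\min\{K^k,m\}/s\rceil$ for $k=1,\dots,\ell$. The powers $K^k$ with $k\le\ell-2$ are smaller than $m$ and sum to at most $2m$. Hence
\[
H:=\sum_{k=1}^{\ell}h_k\le\ell+\frac{4m}{s}.
\]
Given a valuation $v$, a target set $S$ and item prices $\pi_e\ge0$, define $b_k=v(S)K^{-k}$ and
\[
D_k=\max\bigl\{v(T)-b_k|T| \;:\; T\subseteq S,\ |T|\le s,\ \pi_e<b_k\text{ for all }e\in T\bigr\}.
\]
The empty set is allowed, so $D_k\ge0$. Write $\pi(S)=\sum_{e\in S}\pi_e$. The first lemma says that either $S$ is expensive, or some bid $b_k$ is profitable.

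\begin{lemma}\label{lem:bucket}
If $v$ is subadditive, then $(1-1/K)\,v(S)\le\sum_kh_kD_k+K\pi(S)$.
\end{lemma}

\begin{proof}
We may assume that $K\pi(S)<v(S)$, so every item of $S$ has price below $b_1$. Partition $S$ into the sets $S_k=\{e\in S:b_{k+1}\le\pi_e<b_k\}$ for $k<\ell$ and $S_\ell=\{e\in S:\pi_e<b_\ell\}$.

For $k<\ell$ we have $b_k|S_k|\le K\pi(S_k)<v(S)$, and so $|S_k|<K^k$. For the last set we have $|S_\ell|\le m\le K^{\ell-1}$, and so $b_\ell|S_\ell|\le v(S)/K$. Thus each $S_k$ splits into at most $h_k$ sets of size at most $s$, all of them feasible in the definition of $D_k$. By subadditivity,
\[
v(S)\le\sum_k\bigl(h_kD_k+b_k|S_k|\bigr)\le\sum_kh_kD_k+K\pi(S)+\frac{v(S)}{K},
\]
which is the claim. \qed
\end{proof}

A \emph{plan} of a bidder specifies her submission after every history. For a profile $\beta$ of plans, let $\pi_e(\beta)$ be the price at which item $e$ is sold, and let $P_i(\beta)$ be the total payment of bidder $i$.

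\begin{lemma}\label{lem:dev}
For every $v_i$, $S$, $k$ and plan $\beta_i$, there is a plan that gives bidder $i$ utility at least $D_k-P_i(\beta)$ against every $\beta_{-i}$. Here $D_k$ is computed from $v_i$, $S$ and the prices $\pi_e(\beta)$.
\end{lemma}

\begin{proof}
To \emph{quit} means to bid $0$ from then on. In each round, the bidder finds a set $T^*$ of at most $s$ unsold items of $S$ that maximizes $v_i(T)-b_k|T|$. If the maximum is zero, she quits. Otherwise she runs $\beta_i$ on the announcements so far. If it prescribes a bid of at least $b_k$, she follows it. If not, she substitutes $(b_k,T^*)$, and quits if this submission wins.

A substitute bid is higher than the bid it replaces. If it loses, the original would have lost to the same winner, and losing bids are not announced. So until the round in which she quits or wins with a substitute bid, the announcements are those of $\beta$, and she pays at most $P_i(\beta)$. Every earlier winning bid is at least $b_k$. Hence all items with $\pi_e(\beta)<b_k$ are still unsold in that round, and $v_i(T^*)-b_k|T^*|\ge D_k$. By monotonicity her utility is at least $D_k-P_i(\beta)$. If there is no such round, then every price is at least $b_k$, so $D_k=0$ and the bound again holds. \qed
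\end{proof}

\begin{proof}[of Theorem~\ref{thm:upper}]
Fix a Bayes-Nash equilibrium. Let $W_i$ be the expected value that bidder $i$ receives, so that her expected utility is $W_i-\E[P_i]$. Let $O_i(v)$ be her bundle in a fixed optimal allocation for the profile $v$.

Consider the following deviation for a fixed $k$. Bidder $i$ samples a fresh profile $w$ from the prior. She sets $S=O_i(v_i,w_{-i})$, draws $\beta_i$ from the equilibrium strategy of type $w_i$, and plays the plan of Lemma~\ref{lem:dev}. The underlying profile $\beta$ is generated by the types $(w_i,v_{-i})$. It therefore has the equilibrium distribution and is independent of $(v_i,w_{-i})$. As the deviation is not profitable, $\E[D_k]-\E[P_i]\le W_i-\E[P_i]$. That is, $\E[D_k]\le W_i$ for every $k$.

Now take expectations in Lemma~\ref{lem:bucket}. The profile $(v_i,w_{-i})$ is distributed as $v$, and $S$ is independent of the prices, so
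\[
\Bigl(1-\frac1K\Bigr)\E\bigl[v_i(O_i(v))\bigr]\le H\,W_i+K\sum_e\Pr[e\in O_i(v)]\;\E[\pi_e].
\]
Sum over $i$. The optimal bundles are disjoint, so the last terms add up to at most $K$ times the expected revenue. Expected utilities are nonnegative, so the expected revenue is at most $\E[\SW]$. Thus $(1-1/K)\,\E[\OPT]\le(H+K)\,\E[\SW]$.

For a correlated equilibrium, take $S=O_i(v)$ and let $\beta_i$ be the plan recommended to bidder $i$. The deviation depends only on her own recommendation, and the same calculation applies. \qed
\end{proof}

For large $m$, choose $K=\lceil\ln m/(\ln\ln m)^2\rceil$. The bound of Theorem~\ref{thm:upper} becomes $(1+o(1))(\ln m/\ln\ln m+4m/s)$. Together with Theorems~\ref{thm:lower} and~\ref{thm:rtc}, this gives the full picture.

\begin{corollary}
Consider any class of valuations between gross substitutes and subadditive, and any class of equilibria that contains the natural ones and is contained in the Bayes-Nash or the correlated ones. The price of anarchy of the $s$-draft auction is
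\[
\Theta\Bigl(\frac ms+\frac{\log m}{\log\log m}\Bigr).
\]
It is $\Theta(m)$ for right-to-choose auctions, and $(1+o(1))\ln m/\ln\ln m$ for draft auctions.
\end{corollary}

The advantage of draft auctions over sequential item auctions thus comes from the right to buy many items at once. To retain it up to a constant factor, bundles of size $\Omega(m\log\log m/\log m)$ are necessary and sufficient. These results concern the worst equilibrium, and we leave open how inefficient the best natural equilibrium can be.

\end{document}
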